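# Franck-Condon law for the spectral weight of the doped $t$-$J$ model with hole-phonon interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $t$-$J$ model with holes coupled to an optical phonon of frequency $\Omega$, at arbitrary doping and with no diagram omitted. For a large coupling constant $g$, the local spectral weight within $\nu g^2/\Omega$ of the threshold, $0<\nu<1$, is proved to equal $\exp[-(g/\Omega)^2(1-\nu+\nu\ln\nu+o(1))]$, whatever the values of $t$ and $J$. The zero-phonon weight is at most $(1+o(1))e^{-g^2/\Omega^2}$. Up to a power of $g/\Omega$, the same bound holds for the quasiparticle residue at every momentum and for the jump of the momentum distribution function. Explicit exponential bounds, independent of the size of the lattice, are obtained for all $g^2/\Omega>16t$, including the adiabatic limit. The noncrossing approximation is shown to fail at strong coupling for every fixed hole concentration.

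## I. INTRODUCTION

Photoemission experiments on the copper oxides show that doped holes interact strongly with the lattice. The dispersion has a kink at a phonon energy [1], and in lightly doped samples the spectrum consists of a broad peak with almost no weight at the chemical potential [2]. For an isolated site such a line shape follows from the Franck-Condon principle. A finite density of mobile holes is much harder to treat, since the holes interact with the spins and with each other, and their ground state is unknown.

The problem at finite doping was studied by Kyung, Mukhin, Kostur and Ferrell [3] in the noncrossing approximation. They found numerically that the quasiparticle residue and the jump at the Fermi surface decrease with the coupling $g$, while phonon satellites grow. From the lowest vertex diagram they concluded that Migdal's approximation [4] is adequate. For a single hole, Mishchenko and Nagaosa [5] later summed the crossing phonon diagrams and found self-trapping. Exact sum rules for the self-energy were derived by Rösch *et al.* [6].

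At finite density, a Poisson distribution of satellites follows from the Lang-Firsov approximation [7,8] and was seen numerically in the spinless Holstein chain [9]. On the other hand, Mishchenko *et al.* [10] found that at intermediate coupling the vertex corrections die out once the Fermi energy exceeds the phonon frequency. Recently Chubukov *et al.* [11] bounded variationally the coupling at which the Fermi liquid gives way to a polaronic state, and obtained the density of states of that state by an approximate resummation. None of these works gives a controlled estimate of the exact low-energy spectral weight of a large system at finite density.

In the present paper we prove such estimates. We determine the exponential decay of the weight throughout the polaronic pseudogap, with matching upper and lower bounds, and we bound the residue and the Fermi-surface jump. No spin-wave expansion is made, and no magnetic order or Fermi-liquid behavior is assumed. We use the familiar continuous-time expansion in the hopping [12] and follow the added charge forward and backward in imaginary time, as in the worm algorithm [13] and in a recent proof of the Mott gap [14]. The new ingredient is a set of rules for following the charge that forces the oscillators along its path to supply a full Franck-Condon factor. The rest of the system is resummed into operators of norm at most one, so that fermion signs play no role.

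Our paper is organized as follows. The expansion is set up in Sec. II. The weight near the threshold is bounded in Sec. III, and the shape of the pseudogap is derived in Sec. IV. Section V treats the momentum dependence and Sec. VI the vertex corrections. Section VII contains a summary.

## II. FORMULATION AND EXPANSION IN THE HOPPING

On a finite periodic square lattice, with coordination number $z=4$, we consider

$$
H=\sum_{\langle ij\rangle}\big(T_{ij}+J\,\vec S_i\cdot\vec S_j\big)+g\sum_i n_i(b_i+b_i^\dagger)+\Omega\sum_i b_i^\dagger b_i . \tag{1}
$$

Here $n_i=0,1$ is the hole number, and $T_{ij}=-t\sum_\sigma(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})$ is the hopping with double occupancy excluded. The operator $T_{ij}$ has norm $t>0$, vanishes unless $n_i\ne n_j$, and interchanges $n_i$ and $n_j$. We put $\alpha=g/\Omega$ and $E_p=g^2/\Omega$. The phonon terms at site $i$ equal $h_i(n_i)-E_pn_i$, where, with $Y=-(b+b^\dagger)/2\alpha$,

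$$
h(n)=\Omega(b^\dagger+\alpha n)(b+\alpha n)=-\frac{\Omega^2}{4E_p}\partial_Y^2+E_p(Y-n)^2-\frac\Omega2 . \tag{2}
$$

The lowest eigenvalue of $h(n)$ is zero.

Let $E_N$ be the ground-state energy with $N$ holes, and define $K=H-E_N\ge0$ in each sector. Let $\Psi$ be any normalized ground state with any $N$, and let $d_j^\dagger=\tilde c_{j\sigma}$ create a hole. If $\rho$ is the spectral measure of $K$ in the state $d_0^\dagger\Psi$, the weight within $\epsilon$ of the threshold and the imaginary-time Green's function are

$$
W(\epsilon)=\rho([0,\epsilon]),\qquad G(s)=\int e^{-s\omega}d\rho(\omega)=\langle\Psi|d_0e^{-sK}d_0^\dagger|\Psi\rangle . \tag{3}
$$

Clearly $W(\epsilon)\le e^{s\epsilon}G(s)$. All upper bounds on $W$ and $G$ below also hold for hole removal, on interchanging $n=0$ and $n=1$. They hold on any lattice with at most $z$ bonds per site, and after adding any electronic term that commutes with all $n_i$, such as a Coulomb repulsion.

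Consider a product $X$ of factors $e^{-\Delta K}$ covering a window $\mathcal T$ of imaginary time, with a source $d_0^\dagger$ at time $0$ and possibly a second source $d_0$ at time $s$. The Dyson series in the bounded operators $T_{ij}$ converges in norm and reads $X=\int d\xi\,X(\xi)$. Here $\xi$ is a finite set of *links*, each consisting of a bond and a time. The measure $d\xi$ contains a sum over bonds and a factor $t\,d\tau$ for each link. In $X(\xi)$ the hopping is omitted from $K$, and $-T_{ij}/t$ is inserted at each link.

We explore $\xi$ by growing disjoint closed intervals on the time lines of the sites, starting from a point interval at each source. At any moment one interval is active. Its ends move outward at unit speed, stopping at the boundary of $\mathcal T$, and inspect the adjacent bonds. Two kinds of event can occur:

1. An end meets a new link. The link is recorded, and a point interval is created on its other site.
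2. An end meets another interval, and the two merge.

The choice of the active interval and the decision to stop may depend only on what has been seen. Coincidences involving a new link have measure zero.

A source fixes the occupation of its site just before and after it acts, and a link reverses the occupations of its two sites. The record therefore fixes the occupation $n_I(\tau)$ on every interval $I$ and just beyond its ends. We extend $n_I$ outside $I$ by these two outer values. If two merging intervals disagree, then $X(\xi)=0$; we stop and assign the record the action $C=\infty$ in what follows.

Let $r$ be the final set of recorded links, $R(r)$ the inspected set of bonds and times, and $|R(r)|$ its total length. A configuration $\xi$ produces $r$ exactly when $\xi\cap R(r)=r$. Hence

$$
X=\int dr\,X_r,\qquad \int dr\,e^{-t|R(r)|}=1, \tag{4}
$$

where the integrals run over possible records and $X_r$ is the sum over all links outside $R(r)$. The second identity follows by applying the same decomposition to the constant $1$.

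We now show that

$$
\|X_r\|\le e^{-E_pC(r)},\qquad C(r)=\sum_I\mathcal A_I(n_I), \tag{5}
$$

with the action

$$
\mathcal A_I(n)=\min_y\int_I\Big[(n-y)^2+\frac{\dot y^2}{\Omega^2}\Big]d\tau . \tag{6}
$$

Cut $\mathcal T$ at all sources, recorded links and interval ends. In one slice let $F$ be the set of explored sites, and let $\Pi$ project on their prescribed occupations. Summing the free links restores the hopping on all bonds that do not touch $F$. The generator in the slice is thus

$$
\Pi K\Pi=K_F+\sum_{i\in F}h_i(n_i), \tag{7}
$$

where $K_F$ does not act on the oscillators in $F$. Since $\Pi K\Pi\ge0$ and each $h_i$ has a zero eigenvalue, $K_F\ge0$. During an interval $I$ no other operator acts on its oscillator. The factors $e^{-\Delta h}$ of that interval can therefore be collected into one time-ordered exponential $O_I$. All remaining factors have norm at most one, so $\|X_r\|\le\prod_I\|O_I\|$.

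To bound $O_I$, let $\dot\psi=-h(n(\tau))\psi$ and $\phi=e^{\lambda(\tau)Y}\psi$, where $\lambda$ vanishes at both ends of $I$. It suffices to take finite sums of coherent states. Completing the square in Eq. (2) gives

$$
\frac{d}{d\tau}\ln\|\phi\|=-\Big\langle h(n)-\dot\lambda Y-\frac{\Omega^2\lambda^2}{4E_p}\Big\rangle_\phi\le\dot\lambda n+\frac{\dot\lambda^2+\Omega^2\lambda^2}{4E_p}.
$$

The minimizer in Eq. (6) obeys $\ddot y=\Omega^2(y-n)$, with $\dot y=0$ at the ends, and $\mathcal A_I=\int_I n(n-y)\,d\tau$. For $\lambda=2E_p\dot y/\Omega^2$ the right-hand side above integrates to $-E_p\mathcal A_I$. This proves Eq. (5).

Three properties of the action will be used. First, merging intervals cannot lower $C$, since it only constrains $y$ further. Second, since $\dot y=0$ at an end, advancing that end raises $C$ at the rate $(n-y)^2$, with $n$ the outer value. Third,

$$
\mathcal A_I(n)\ge P_I(n)\equiv\frac12\iint_{I\times I}\kappa(\tau-\tau')\,|n(\tau)-n(\tau')|\,d\tau\,d\tau', \tag{8}
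$$

where $\kappa(\tau)=\frac\Omega2e^{-\Omega|\tau|}$. Indeed, $y=\kappa_In$, where $\kappa_I$ is the Neumann kernel of $\Omega^2/(\Omega^2-\partial_\tau^2)$. This kernel is symmetric, integrates to one, and exceeds $\kappa$ by the method of images. Hence $0\le y\le1$, and for $n=0,1$ Eq. (8) becomes an equality when $\kappa$ is replaced by $\kappa_I$.

## III. QUASIPARTICLE SPECTRAL WEIGHT AND PHONON SATELLITES

Take $X=e^{-uK}d_0^\dagger e^{-uK}$ and $\mathcal T=[-u,u]$, so that $G(2u)\le\|X\|^2$. Call an interval odd if its two outer values differ. Initially there is one odd interval. A new link makes it even and creates an odd point interval on a neighboring site, while a merger with an even interval leaves it odd. There is thus always exactly one odd interval. We keep it active and stop after a total growth time $u$.

The two moving ends add equal lengths with $n=0$ and $n=1$. Consequently $n_I=1$ on exactly half of every interval. Increasing rearrangement of $n$ and $y$ raises neither term in Eq. (6) [15], so the action is least for a single step at the center. Solving for $y$ in that case gives

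$$
\mathcal A_I\ge\frac{1}{2\Omega}\tanh\frac{\Omega|I|}{2}.
$$

The active site performs a nearest-neighbor walk from the origin. If it spends a total time $u_j$ at site $j$, the explored length there is $2u_j$. By subadditivity of $\tanh$,

$$
E_pC\ge\sum_jf(u_j),\qquad f(u)=\tfrac12\alpha^2\tanh\Omega u .
$$

A record is specified by the walk, its jump times, and the end at which each link was found. The Jacobian from link times to jump times is one. Equations (4) and (5) give

$$
\|X\|\le\sum_{m\ge0}(2t)^m\sum_{m\text{-step walks}}\ \int_{0<\tau_1<\dots<\tau_m<u}d^m\tau\ \exp\Big[-\sum_jf(u_j)\Big]. \tag{9}
$$

This is a one-particle expression, from which $J$ and the doping have disappeared.

Since $\sum_jf(u_j)\ge f(u)$, we obtain for all values of the parameters

$$
G(2u)\le\exp\big(4ztu-\alpha^2\tanh\Omega u\big). \tag{10}
$$

If $\zeta=(4zt+2\epsilon)/E_p<1$, optimization over $u$ yields

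$$
W(\epsilon)\le e^{-\alpha^2\chi(\zeta)},\qquad \chi(\zeta)=\sqrt{1-\zeta}-\zeta\,{\rm artanh}\sqrt{1-\zeta}>0 . \tag{11}
$$

For a sharp prefactor we use the fact that a walk is penalized for spreading. Let $u_*=\max_ju_j$ and

$$
\gamma=\frac{2f(u/2)-f(u)}{u}=\frac{\alpha^2}{2u}\tanh^2\frac{\Omega u}{2}\,\tanh\Omega u .
$$

Then $\sum_jf(u_j)\ge f(u)+\gamma(u-u_*)$. For $u_*\le u/2$ this holds because concavity gives $\sum_jf(u_j)\ge2f(u/2)$. For $u_*\ge u/2$ it holds because $f(a)+f(u-a)-f(u)$ is concave in $a=u-u_*$, vanishes at $a=0$, and equals $\gamma u$ at $a=u/2$.

Suppose that $p=2zt/\gamma<1$, and cut the walk at its visits to the site where it stays longest. Every stay elsewhere integrates to at most $1/\gamma$. The part before the first visit, summed also over that site, contributes at most $1/(1-p)$. So does the part after the last visit. An excursion contributes at most $2tp/(1-p)$, because its last step is determined. The starting times of $k$ excursions give at most $u^k/k!$. Summing over $k$ and squaring, we find

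$$
G(2u)\le\frac1{(1-p)^4}\exp\Big(\frac{4tup}{1-p}-\alpha^2\tanh\Omega u\Big). \tag{12}
$$

Now let $g\to\infty$ at fixed $t$ and $\Omega$, with $\Omega u$ of order $\ln\alpha$. Then $p$ and $tup$ are $O(\alpha^{-2}\ln^2\alpha)$. We use $\tanh\Omega u\ge1-2e^{-2\Omega u}$. The choices $\Omega u=2\ln\alpha$ and $e^{2\Omega u}=2\alpha^2/m$ give, respectively,

$$
W(\epsilon)\le(1+o(1))\,e^{-\alpha^2}\qquad\text{for }\epsilon=o(\Omega/\ln\alpha), \tag{13}
$$

$$
W(m\Omega)\le(1+o(1))\Big(\frac{2e\alpha^2}{m}\Big)^me^{-\alpha^2}\qquad\text{for fixed }m>0. \tag{14}
$$

For an isolated site occupied by spin $\sigma$, the $m$th satellite has the weight $\alpha^{2m}e^{-\alpha^2}/m!$. Thus neither the constant in Eq. (13) nor, for integer $m$, the power in Eq. (14) can be improved in general.

## IV. INCOHERENT SPECTRUM AND THE PSEUDOGAP

We turn to energies of order $E_p$, where many phonons are emitted. We now use both sources,

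$$
X=e^{-SK}d_0\,e^{-sK}d_0^\dagger\,e^{-SK},\qquad\mathcal T=[-S,s+S],
$$

so that $G(s)=\langle\Psi|X|\Psi\rangle$ for every $S$. Write $P=P_{\mathcal T}$, and let $n_*$ be the indicator function of $[0,s]$. Direct integration gives

$$
E_pP(n_*)=\alpha^2(1-e^{-\Omega s})(1-e^{-\Omega S}). \tag{15}
$$

### Upper bound

Assume that $\eta=(4zt/E_p)^{1/3}<1$. Call an end free if it has not reached the boundary of $\mathcal T$. Let $q_I$ be the sum of $(n-y)^2$ over the free ends of $I$; for a point interval we use the limiting value $q_I=1/2$. We choose the oldest interval with $q_I>\eta^2/2$ and grow it until this inequality fails or an event occurs. We stop when no such interval is left. The number of moves is finite, because $\xi$ is finite and a finished interval can change only by a merger.

During the growth $C$ increases at a rate of at least $\eta^2/2$, and $|R|$ at a rate of at most $2z$. Hence

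$$
t|R|\le 4ztC/\eta^2=\eta E_pC . \tag{16}
$$

Consider a final interval and its minimizer $y$. For $a=0,1$ let $\delta_a$ be the largest value of $|n-y|$ at a free end with $n=a$, or zero if there is no such end. Then $\delta_0+\delta_1\le\sqrt{2q_I}\le\eta$. Let $\tilde y$ be $(y-\delta_0)/(1-\delta_0-\delta_1)$, truncated to $[0,1]$. The map $y\mapsto\tilde y$ fixes $0$ and $1$ and has Lipschitz constant at most $1/(1-\eta)$. Moreover $\tilde y=n_I$ at the free ends, so $\tilde y$ extends by constants to $\mathcal T$ at no cost. With Eq. (8) it follows that

$$
\mathcal A_I(n_I)\ge(1-\eta)^2\mathcal A_{\mathcal T}(n_I)\ge(1-\eta)^2P(n_I). \tag{17}
$$

The two jumps made by a recorded link cancel, so $\sum_In_I=n_*+{\rm const}$. The triangle inequality for $P$ gives $C\ge(1-\eta)^2P(n_*)$. By Eqs. (4), (5) and (16),

$$
\|X\|\le\int dr\,e^{-t|R|}e^{-(1-\eta)E_pC}\le e^{-(1-\eta)^3E_pP(n_*)} . \tag{18}
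$$

Letting $S\to\infty$, we obtain for every $s>0$

$$
G(s)\le\exp\big[-\bar\alpha^2(1-e^{-\Omega s})\big],\qquad \bar\alpha^2=\alpha^2\Big[1-\Big(\frac{4zt}{E_p}\Big)^{1/3}\Big]^3 . \tag{19}
$$

The choice $e^{-\Omega s}=\nu$ gives the tail bound of a Poisson distribution,

$$
W(\nu\bar\alpha^2\Omega)\le\exp\big[-\bar\alpha^2(1-\nu+\nu\ln\nu)\big],\qquad0<\nu<1 . \tag{20}
$$

### Lower bound

We next show that this exponent is attained. Fix $t,J,\Omega,s$ and let $g\to\infty$. We assume only that the total weight $w=\|d_0^\dagger\Psi\|^2$ stays bounded away from zero. In a uniform unpolarized state with hole concentration $x$ it equals $(1-x)/2$. All estimates are uniform in the lattice size and in $N$. Put

$$
\Omega S=3\ln\alpha,\qquad G_*=\exp[-\alpha^2(1-e^{-\Omega s})].
$$

Write $e^{-sK/2}d_0^\dagger e^{-SK}\Psi=\Phi+\Phi'$, where $\Phi$ collects the terms with no link touching site $0$. Then

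$$
G(s)\ge\|\Phi\|^2-2|\langle\Phi|\Phi'\rangle| . \tag{21}
$$

The cross term comes from the part of $X$ in which site $0$ has $m\ge1$ links, all earlier than $s/2$. We first explore the whole time line of site $0$, and find its occupation $n_0(\tau)$. We then apply the preceding rule to the intervals on the other sites. Their occupations add up to $n_*-n_0+{\rm const}$. Applying Eq. (8) to site $0$ and the argument of Eq. (18) to the other sites, we get

$$
|\langle\Phi|\Phi'\rangle|\le\sum_{m\ge1}(zt)^m\int d^m\tau\ e^{-E_p[P(n_0)+(1-\eta)^3P(n_0-n_*)]}, \tag{22}
$$

where the link times are ordered.

Let $D$ be the set of times where $n_0\ne n_*$. It consists of $D_+\subset[-S,0]$ and $D_-\subset[0,s/2]$. We identify sets with their indicator functions and write $L(A,A')=\int_A\int_{A'}\kappa$, so that $P(A)=L(A,\mathcal T\setminus A)$. With $B=[0,s]\setminus D_-$, one has $P(n_0-n_*)=P(D_+)+P(D_-)$ and

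$$
P(n_0)+P(n_0-n_*)-P(n_*)=2L(B,D_-)+2\big[P(D_+)-L(B,D_+)\big]. \tag{23}
$$

Below, $c$ and $c'$ are positive constants that depend only on $\Omega s$. Since $B\supset[s/2,s]$, we have $L(B,D_-)\ge c|D_-|\ge cP(D_-)$. Also, for $\Omega S\ge2$,

$$
L(B,D_+)\le\frac{1-e^{-\Omega s}}{1-e^{-\Omega(s+S)}}\,L([0,s+S],D_+)\le(1-c)P(D_+).
$$

The right-hand side of Eq. (23) is therefore at least $2cP(n_0-n_*)$. Since $\eta\to0$, the bracket in Eq. (22) is eventually at least $P(n_*)+cP(D)$.

For $1\le\Omega a\le2$, every point of $D$ leaves $D$ after at most $\Omega|\mathcal T|$ steps of length $a$, without leaving $\mathcal T$. The set $\{\tau\in D:\tau+a\notin D\}$ thus has measure at least $|D|/(\Omega|\mathcal T|)$. Integrating against $\kappa(a)$ gives

$$
cE_pP(D)\ge\gamma'|D|,\qquad\gamma'=c'\alpha^2/|\mathcal T| .
$$

The links are the end points of the components of $D$. Each component has two of them, except possibly one that starts at $-S$. Integrating over the positions and lengths of the components, and using Eq. (15), we find

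$$
|\langle\Phi|\Phi'\rangle|\le e^{-E_pP(n_*)}\Big[\Big(1+\frac{zt}{\gamma'}\Big)e^{z^2t^2|\mathcal T|/\gamma'}-1\Big]=o(G_*). \tag{24}
$$

It remains to estimate $\|\Phi\|$. For $a=0,1$ let $\Psi_a$ be the component of $\Psi$ with $n_0=a$, and let $K_a$ be the operator $K_F$ of Eq. (7) for $F=\{0\}$ and this occupation. Then

$$
\|\Phi\|^2=\langle\Psi_0|\,e^{-SK_0}d_0e^{-sK_1}d_0^\dagger e^{-SK_0}\,O\,|\Psi_0\rangle .
$$

Normal ordering of the oscillator factor gives

$$
O=e^{-Sh(0)}e^{-sh(1)}e^{-Sh(0)}=G_*\,e^{-\beta b^\dagger}e^{-(s+2S)\Omega b^\dagger b}e^{-\beta b},
$$

with $\beta=\alpha(1-e^{-\Omega s})e^{-\Omega S}\to0$. Hence $O/G_*$ tends in norm to the projector $Q$ on the vacuum of this oscillator.

Let $T^{(0)}$ be the sum of the hopping terms at site $0$. From $K\Psi=0$,

$$
\varepsilon\equiv\langle\Psi_0|K|\Psi_0\rangle=\langle\Psi_1|K|\Psi_1\rangle=-\langle\Psi_0|T^{(0)}|\Psi_1\rangle\le zt .
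$$

Equations (2) and (7) then imply $\|(Y-a)\Psi_a\|^2\le(zt+\Omega/2)/E_p$. Inserting $1=Y+(1-Y)$, where $Y$ commutes with $T^{(0)}$, improves the estimate to $\varepsilon=O(1/\alpha)$. Therefore

$$
\|(1-Qe^{-SK_0})\Psi_0\|^2\le(S+1/\Omega)\,\varepsilon\to0,
$$

and

$$
\|\Phi\|^2=G_*\big[\langle\Psi|d_0e^{-sK_1}d_0^\dagger|\Psi\rangle+o(1)\big]. \tag{25}
$$

To bound the matrix element, take a ground state with $N+1$ holes. In that state $\sum_i\langle n_iKn_i\rangle=-\sum_{\langle ij\rangle}\langle T_{ij}\rangle\le zt\sum_i\langle n_i\rangle$. Since $H$ is translation invariant, the lowest eigenvalue of $K_1$ is at most $zt$.

Let $H'$ be the Hamiltonian of the other sites, with $N$ holes, minus $E_N$. Then $\|K_0-H'\|\le z|J|$, so $H'\ge-z|J|$. Also $K_1=H'+{\rm const}$, and by the last paragraph the constant is at most $z(t+|J|)$. The projector $d_0d_0^\dagger$ commutes with $H'$, and hence

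$$
\langle\Psi|d_0K_1d_0^\dagger|\Psi\rangle\le\langle\Psi_0|H'+z|J|\,|\Psi_0\rangle+zt\le2z(t+|J|).
$$

By Jensen's inequality the matrix element in Eq. (25) is at least $we^{-2z(t+|J|)s/w}$. Equations (21), (24) and (25) thus bound $G(s)$ below by a constant times $G_*$.

Together with Eq. (19) this proves that $\alpha^{-2}\ln G(s)\to-(1-e^{-\Omega s})$ for every $s>0$. The last step is the Gärtner-Ellis argument [16]. By the exponential Chebyshev inequality, the probability measure $e^{-s\omega}d\rho/G(s)$ concentrates at $\omega/E_p=e^{-\Omega s}$. If $e^{-\Omega s}<\nu$, it follows that

$$
W(\nu E_p)\ge G(s)\exp\big[sE_p(e^{-\Omega s}-o(1))\big].
$$

Letting $e^{-\Omega s}$ approach $\nu$ and using Eq. (20), we arrive at our main result,

$$
W(\nu E_p)=\exp\Big[-\frac{g^2}{\Omega^2}\big(1-\nu+\nu\ln\nu+o(1)\big)\Big],\qquad0<\nu<1 . \tag{26}
$$

The error is uniform in the lattice size and the doping, so the thermodynamic limit may be taken before $g\to\infty$.

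## V. MOMENTUM DISTRIBUTION FUNCTION

A small local weight could in principle be concentrated on a small set of momenta. We now exclude this. Take any translation-invariant mixture of ground states of $H-\mu\sum_in_i$ with definite hole numbers. Every concentration $x$ can be obtained in this way. Define

$$
\int A_j(\omega)e^{-i\omega\theta}d\omega=\langle\{d_j(\theta),d_0^\dagger\}\rangle,\qquad A(\vec k,\omega)=\sum_je^{-i\vec k\cdot\vec r_j}A_j(\omega)\ge0,
$$

where $\theta$ is real time and $\omega$ is measured from $\mu$. For both addition and removal, $|\omega|$ is at least the excitation energy in the final sector. Hence $\int A_0\,e^{-2u|\omega|}d\omega\le2\bar G$. Here $\bar G\ge e^{-\alpha^2}$ denotes any of the bounds (10), (12) or (19) on $G(2u)$.

The phonon terms are on-site, and each bond term has norm at most $t+|J|$. In the interaction picture with respect to the on-site terms, the Lieb-Robinson iteration [17] bounds the anticommutator by a sum over chains of overlapping bonds from $j$ to $0$. Each bond overlaps seven bonds, itself included. For a lattice distance $|j|\ge1$ this gives

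$$
\|\{d_j(\theta),d_0^\dagger\}\|\le2\sum_{m\ge|j|}\frac{[14(t+|J|)|\theta|]^m}{m!}\le2e^{-|j|}\big(e^{V|\theta|}-1\big), \tag{27}
$$

with $V=40(t+|J|)$.

Consider $a_j=\int A_j(\omega)\,e^{-2u^2(\omega-\omega_0)^2}d\omega$. The Gaussian is at most $e^{1/2+2u|\omega_0|-2u|\omega|}$. Positivity of $A(\vec k,\omega)$ therefore gives

$$
|a_j|\le a_0\le2e^{1/2+2u|\omega_0|}\,\bar G .
$$

The Gaussian is also the average of $e^{-i(\omega-\omega_0)\theta}$ over a centered normal variable $\theta$ of variance $4u^2$. Equation (27) then gives $|a_j|\le4e^{2V^2u^2-|j|}$. We use the first estimate for $|j|\le\alpha^2+2V^2u^2$ and the second beyond this distance. For every $\vec k$ and $\omega_0$ the result is

$$
\int A(\vec k,\omega)\,e^{-2u^2(\omega-\omega_0)^2}d\omega\le e^{2u|\omega_0|}Z_*,\qquad Z_*=C_0\,(1+\alpha^2+V^2u^2)^2\,\bar G, \tag{28}
$$

where $C_0$ is a numerical constant. In particular, a pole at $\omega_0$ has a residue of at most $e^{2u|\omega_0|}Z_*$.

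The distribution $n(\vec k)=\langle d_{\vec k}^\dagger d_{\vec k}\rangle$ lies between the weights of $A(\vec k,\omega)$ in $\omega<0$ and in $\omega\le0$. We replace the step function by

$$
\tfrac12\,{\rm erfc}(\sqrt2\,u\omega)=\frac12-\int\frac{d\theta}{2\pi}\,e^{-\theta^2/8u^2}\,\frac{\sin\omega\theta}{\theta}.
$$

The two differ by at most $\frac12e^{-2u^2\omega^2}$, so $n(\vec k)$ changes by at most $Z_*/2$. By Eq. (27), the Fourier coefficients of the smoothed distribution decay as $e^{-|j|}$, uniformly in the lattice size. Hence

$$
|n(\vec k)-n(\vec k')|\le Z_*+C_1|\vec k-\vec k'|, \tag{29}
$$

with $C_1$ independent of the size. In the thermodynamic limit no jump of $n(\vec k)$ can exceed $Z_*$.

For $g\to\infty$ at fixed $t,J,\Omega$, Eq. (12) with $\Omega u=2\ln\alpha$ gives

$$
Z_*=O\big(\alpha^4e^{-\alpha^2}\big). \tag{30}
$$

In the adiabatic limit $\Omega\to0$ at fixed $t$, $J$ and $E_p>4zt$, Eq. (10) gives

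$$
Z_*=O(\alpha^8)\exp\Big[-\frac{E_p}{\Omega}\,\chi\Big(\frac{4zt}{E_p}\Big)\Big]. \tag{31}
$$

The residue then vanishes exponentially in $1/\Omega$ at every density. Thus no ratio of the bare Fermi energy to $\Omega$, however large, restores a finite residue of the Migdal form $1/(1+\lambda)$.

## VI. VERTEX CORRECTIONS

We now compare these results with the noncrossing equations of Ref. [3]. There the hole propagator is $1/(\omega+\mu-\Sigma)$, and $\Sigma$ has a positive spectral density whose total weight is at most $M=g^2+O(t^2)$. For every $\vec k$, the spectral function is therefore a probability distribution with mean $-\mu$ and variance at most $M$. The same is true of the density of states.

Let a fraction $x\in(0,1)$ of this weight lie below $\omega=0$, and put $\bar x=\min(x,1-x)$. The one-sided Chebyshev inequality gives $\bar x\le M/(M+\mu^2)$. The second moment about $\omega=0$ is thus at most $M/\bar x$. Every solution of the noncrossing equations consequently has at least half of its weight in the range

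$$
|\omega|\le\sqrt{2M/\bar x}=O(g).
$$

At fixed $x$ this range is $o(E_p)$. According to Eq. (20), the exact weight in it is at most $e^{-\alpha^2(1-o(1))}$. The omitted diagrams, namely the vertex corrections and the renormalization of the boson lines, remove all but an exponentially small part of the weight that the approximation places there.

The vertex itself can be bounded at zero momentum transfer. A uniform time-dependent displacement couples to the conserved hole number and only multiplies $d_{\vec k}$ by a phase. This gives the Ward identity [18] for the vertex $g\Gamma$ in terms of the exact propagator $\mathcal G$,

$$
\Gamma(\vec k;\omega+\omega',\omega)=\frac{\mathcal G^{-1}(\vec k,\omega+\omega')-\mathcal G^{-1}(\vec k,\omega)}{\omega'} .
$$

At a quasiparticle pole the limit $\omega'\to0$ is the inverse residue. Wherever such a pole exists at the Fermi level, $\Gamma\ge1/Z_*\ge{\rm const}\times\alpha^{-4}e^{\alpha^2}$ for large $g$. This statement concerns the dynamic limit, whereas the lowest diagram was evaluated in Ref. [3] in the static limit.

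## VII. CONCLUSION

The low-energy spectrum of the $t$-$J$ model with hole-phonon interaction has been analyzed to all orders and at arbitrary doping. At strong coupling the integrated density of states follows the Franck-Condon law (26), whose exponent does not depend on $t$, $J$ or the hole concentration. The zero-phonon weight and the satellites obey Eqs. (13) and (14). The quasiparticle residue and the jump of the momentum distribution are exponentially small, both for large $g$ and in the adiabatic limit.

The simple bounds (11) and (19) become effective for $E_p>16t$. This condition is sufficient, and we do not expect it to be optimal. It lies above the couplings studied numerically in Refs. [3] and [10], so those data are not contradicted; our results show that their conclusions on vertex corrections cannot persist at stronger coupling. The lower bound concerns the local weight only. Whether a Fermi surface survives, and what volume it encloses, is not decided here.
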